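# Sampling and integrating the matrix Langevin and Bingham laws in polynomial time, and matrix factorization at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sample the real matrix Langevin and matrix Bingham distributions, and approximate their normalizing constants, in a number of operations that is polynomial in the dimension and independent of the parameter. We also sample the rank-$k$ matrix factorization posterior for every rank and temperature, answering a question of Ge, Lee, Lu and Risteski. We adapt the Gaussian coordinates and contiguity argument that Yun and Dudeja developed for private PCA, and use them to reduce every instance to one with a polynomially bounded parameter. A sharp dimension-free spectral gap handles the reduced instance.

## 1. Problems and results

Let $V_{n,k}$ be the set of real $n\times k$ matrices with orthonormal columns, with invariant probability measure $dV$. Its two standard exponential families [2] are:

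| Law | Unnormalized density | Normalizing constant |
|---|---|---|
| Matrix Langevin (von Mises–Fisher) | $\exp\operatorname{tr}(F^TV)$ | ${}_0F_1(n/2;F^TF/4)$ |
| Matrix Bingham ($A$ symmetric) | $\exp\operatorname{tr}(V^TAV)$ | ${}_1F_1(k/2;n/2;A)$ |

**Problem 1.** Sample these laws, and approximate these hypergeometric functions of a matrix argument, in polynomial time. Leake, McSwiggen and Vishnoi [3] record the sampling problem as open, citing Chikuse [2, §2.5.2]. Kapralov and Talwar [5] raised the Bingham case.

**Problem 2.** Sample $X\in\mathbb R^{n\times k}$ with density proportional to $\exp(-\beta\|XX^T-Y\|_F^2)$. Ge, Lee, Lu and Risteski [4] call the case of arbitrary rank and temperature "an important and challenging problem".

### Best previous results

- **Rank one.** The Bingham law on the sphere can be sampled in time polynomial in $n$ and $\|A\|$ [4]. Power [7] recently proved that the rejection sampler of [6] needs $O(\sqrt n)$ proposals for every $A$.
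- **Complex matrices.** The complex Bingham law, and more generally the unitary Harish-Chandra–Itzykson–Zuber (HCIZ) law, can be sampled in polynomial time [3]. The proof uses log-concavity in Gelfand–Tsetlin coordinates, which fails over $\mathbb R$.
- **Restricted regimes.** The Bakry–Émery criterion applies when the parameter has norm at most $cn$. Capel et al. [12] prove rapid mixing on manifolds at low temperature, assuming a nondegenerate landscape. On the sphere, [13] treats Wigner matrices with a large spike and [14] treats the Langevin law. Moitra and Risteski [11] treat Problem 2 for planted data at low temperature.
- **Fixed rank.** Yun and Dudeja [1] approximate the Bingham law by a transformed Gaussian as $n\to\infty$. They assume fixed $k$, a limiting spectrum with a gap, and temperature below a threshold.
- **General parameters.** Gibbs sampling [8], zonal series [9] and saddlepoint approximations [10] have no polynomial worst-case guarantee.

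To my knowledge, neither problem had a polynomial algorithm for general $k$, even with running time allowed to grow polynomially in the norm of the parameter.

### New results

As in [3, 4], we count operations on real numbers. We allow elementary functions, Gaussian and uniform samples, and spectral and singular value decompositions. The norm $\|\cdot\|$ is the operator norm, and $0<\varepsilon\le1/4$.

**Theorem 1.** Let $1\le k<n$. Consider the Langevin law on $V_{n,k}$ or $SO(n)$, or the Bingham law on $V_{n,k}$, with any parameter.

(a) A sample within total variation distance $\varepsilon$ can be drawn in $\operatorname{poly}(n,\log(1/\varepsilon))$ operations.

(b) The normalizing constant can be estimated within a factor $1\pm\varepsilon$, with probability at least $1-\eta$, in $\operatorname{poly}(n,1/\varepsilon,\log(1/\eta))$ operations.

Neither bound depends on $F$ or $A$.

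Since $V_{n,n}=O(n)$ consists of two cosets of $SO(n)$, part (b) also holds for $k=n$. So does (a), with cost $\operatorname{poly}(n,1/\varepsilon)$.

**Theorem 2.** For all $n,k$, all $Y\in\mathbb R^{n\times n}$ and all $\beta>0$, the law in Problem 2 can be sampled within total variation distance $\varepsilon$ in $\operatorname{poly}(n,k,\sqrt\beta\|Y\|,\log(1/\varepsilon))$ operations.

To state the spectral gap, put $J_{ij}=e_je_i^T-e_ie_j^T$ and, on $SO(n)$,
$$\partial_{ij}f(O)=\tfrac{d}{dt}\big|_{t=0}f(Oe^{tJ_{ij}}),\qquad |\nabla f|^2=\sum_{i<j}(\partial_{ij}f)^2,\qquad \Delta=\sum_{i<j}\partial_{ij}^2 .$$
The underlying metric is half the Frobenius inner product. Let $u_1,\dots,u_n$ be the columns of $O$, and let $\mu\propto e^{H(O)}dO$. There are two cases:

- **(L)** $H(O)=\operatorname{tr}(F^TO)$, with $K=\{I\}$ and $\omega=1$.
- **(B)** $H(O)=\sum_{i\le k}u_i^TAu_i$, with $K=S(O(k)\times O(n-k))$ and $\omega=2$.

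The first $k$ columns of $O$ have the required law on $V_{n,k}$, after padding $F$ with zero columns. Call $f$ *invariant* if $f(OU)=f(O)$ for all $U\in K$.

**Theorem 3.** In both cases, for all $n,k$ and every parameter, every invariant $C^1$ function satisfies
$$\operatorname{Var}_\mu f\le\omega^{-2}\,\mathbb E_\mu|\nabla f|^2 .$$

Equality holds for $n=2$, zero parameter and $f=\cos\omega\theta$.

The real HCIZ law, with $H=\sum_i b_iu_i^TAu_i$ for arbitrary $b$, is a larger family that we do not settle. We do prove a full-rank case.

**Theorem 4.** Let $b_i=-i$, let $A$ be any symmetric matrix, and let $K$ be the group of diagonal matrices in $SO(n)$. Then $\operatorname{Var}_\mu f\le\frac n8\mathbb E_\mu|\nabla f|^2$ for invariant $f$, and $\mu$ can be sampled within distance $\varepsilon$ in $\operatorname{poly}(n,\|A\|,\log(1/\varepsilon))$ operations.

### Method and credit

To analyze privacy, Yun and Dudeja [1, Appendices B and C] use coordinates in which the Bingham energy is exactly quadratic. They then compare measures by contiguity, through likelihood ratios whose normalizing constants are never computed, a device they take from [15].

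For general parameters the law is far from Gaussian. We compare it instead with a rescaled member of the same family whose parameter is polynomially bounded (§4), and we construct analogous coordinates on $SO(n)$. A second comparison reduces Problem 2 to a Bingham law (§5).

Theorem 3 uses two classical facts in infinitesimal form. These gradient flows are Riccati flows [18], and the Douglas energy on the circle is Möbius invariant [19]. We prove the forms we need.

## 2. Proof of Theorem 3

For smooth real functions $\phi=\sum_l\hat\phi_le^{il\omega\theta}$ of period $2\pi/\omega$, define
$$\langle\phi,\psi\rangle=\sum_{l\in\mathbb Z}|l|\,\hat\phi_l\overline{\hat\psi_l}.$$
This form is real, symmetric and positive semidefinite, and $\langle\phi,\phi\rangle=0$ only for constant $\phi$.

**Lemma 5.** We have $\langle\phi'',\phi\rangle\le-\omega^2\langle\phi,\phi\rangle$. If $v\in\operatorname{span}\{\cos\omega\theta,\sin\omega\theta\}$, then $\langle v\phi',\phi\rangle=0$.

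*Proof.* The first claim follows from $|l|^3\ge|l|$. For the second, write $v=ze^{i\omega\theta}+\bar ze^{-i\omega\theta}$. Then
$$\langle v\phi',\phi\rangle=i\omega\sum_l\Big(l\,|l+1|\,z\hat\phi_l\overline{\hat\phi_{l+1}}+|l|\,(l+1)\,\bar z\,\overline{\hat\phi_l}\,\hat\phi_{l+1}\Big).$$
Since $l|l+1|=|l|(l+1)$ for every integer $l$, this number is purely imaginary. It is also real, so it vanishes. ∎

In case (L), put $J=J_{12}$ and $K'=SO(n)$. In case (B), put $J=J_{k,k+1}$ and $K'=\{I\}$. Let $R_\theta=e^{\theta J}$. For a smooth invariant $f$ and $(O,O')\in SO(n)\times K'$, define
$$\phi_{O,O'}(\theta)=f(OR_\theta O').$$
This function has period $2\pi/\omega$, because $R_{2\pi/\omega}\in K$.

**Lemma 6.** For each $(O,O')$ there are $\Omega\in\mathfrak{so}(n)$, $\Omega'\in\operatorname{Lie}(K')$ and $v\in\operatorname{span}\{\cos\omega\theta,\sin\omega\theta\}$ such that, for all $\theta$,
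$$(\nabla H\cdot\nabla f)(OR_\theta O')=\tfrac d{dt}\big|_{t=0}\,\phi_{Oe^{t\Omega},\,e^{t\Omega'}O'}(\theta)+v(\theta)\,\phi'_{O,O'}(\theta).$$

*Proof. Case (L).* Put $M=O^TFO'^T$ and $R=R_\theta$. The gradient of $H$ at $ORO'$ is $O(M-RM^TR)O'$. Use blocks of sizes $(2,n-2)$, so that $R=\operatorname{diag}(r,I)$, and set
$$\Omega=\begin{pmatrix}0&M_{12}\\-M_{12}^T&M_{22}-M_{22}^T\end{pmatrix},\qquad \Omega'=\begin{pmatrix}0&-M_{21}^T\\M_{21}&0\end{pmatrix}.$$
Block multiplication gives
$$M-RM^TR=\Omega R+R\Omega'+\operatorname{diag}(M_{11}r^T-rM_{11}^T,\,0)\,R .$$
The $2\times2$ matrix in the last term is skew and linear in $(\cos\theta,\sin\theta)$. That term therefore equals $v(\theta)JR$.

*Case (B).* Put $M=O^TAO$, and let $P$ project onto the first $k$ columns of $R_\theta$. For skew $\Xi$, invariance implies that the derivative of $f$ along $O\Xi R_\theta$ depends only on $(I-P)\Xi P$. The gradient of $H$ corresponds to $\Xi=2(MP-PM)$, for which $(I-P)\Xi P=2(I-P)MP$.

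In blocks of sizes $(k-1,2,n-k-1)$,
$$P=\operatorname{diag}(I,xx^T,0),\qquad I-P=\operatorname{diag}(0,yy^T,I),$$
where $x=(\cos\theta,\sin\theta)^T$ and $y=(-\sin\theta,\cos\theta)^T$. Write $2M=\Omega+N$, where $\Omega$ is skew with zero diagonal blocks and $N$ is block upper triangular. Only the middle block of $(I-P)NP$ survives, so
$$2(I-P)MP=(I-P)\big(\Omega+v(\theta)J\big)P,\qquad v(\theta)=2y^TM_{22}x .$$
Because $M_{22}$ is symmetric, $v$ is a combination of $\cos2\theta$ and $\sin2\theta$. ∎

*Proof of Theorem 3.* The operator $\mathcal L=\Delta+\nabla H\cdot\nabla$ is elliptic, is self-adjoint in $L^2(\mu)$, and commutes with right translation by $K$. The invariant functions thus have a basis of smooth eigenfunctions. It suffices to show $\lambda\ge\omega^2$ whenever $f$ is real, invariant and nonconstant with $\mathcal Lf=-\lambda f$.

Choose $(O,O')$ to maximize $\Phi=\langle\phi_{O,O'},\phi_{O,O'}\rangle$, and write $\phi=\phi_{O,O'}$.

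The maximum is positive. Otherwise $f$ would be constant on all the circles $\theta\mapsto OR_\theta O'$. Conjugating $J$ by signed permutations, taken from $K'$ in case (L) and from $K$ in case (B), would then show that $\nabla f=0$.

Let $\phi_{ij}^t(\theta)=f(Oe^{tJ_{ij}}R_\theta O')$, and let dots denote $t$-derivatives at $0$. Bi-invariance of the metric gives $(\Delta f)(OR_\theta O')=\sum_{i<j}\ddot\phi_{ij}(\theta)$. By Lemma 6,
$$-\lambda\phi=\sum_{i<j}\ddot\phi_{ij}+\psi+v\phi',$$
where $\psi$ is a first derivative of $\phi_{O,O'}$ in $(O,O')$. Pair this identity with $\phi$.

- The first-order condition at the maximum gives $\langle\psi,\phi\rangle=0$.
- Lemma 5 gives $\langle v\phi',\phi\rangle=0$.
- The second-order condition gives $\langle\ddot\phi_{ij},\phi\rangle\le-\langle\dot\phi_{ij},\dot\phi_{ij}\rangle\le0$ for every pair $i<j$.
- For the pair with $J_{ij}=J$ we have $\ddot\phi_{ij}=\phi''$, so that term is at most $-\omega^2\Phi$.

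Hence $-\lambda\Phi\le-\omega^2\Phi$. ∎

## 3. Sampling when the parameter is bounded

**Lemma 7.** Let $K\subset SO(n)$ be a closed subgroup and let $\Lambda,C\ge1$. Suppose that $H$ is invariant and $\Lambda$-Lipschitz in the Frobenius norm, and that $\operatorname{Var}_\mu f\le C\,\mathbb E_\mu|\nabla f|^2$ for invariant $f$. Then $\mu$ can be sampled within distance $\varepsilon$ in $\operatorname{poly}(n,\Lambda,C,\log(1/\varepsilon))$ operations.

*Proof.* Let $d=n^2$. Let $G\in\mathbb R^{n\times n}$ have density $\rho\propto(1-\|G\|_F^2)_+^2$. This is the law of the first $d$ coordinates of a uniform unit vector in $\mathbb R^{d+6}$. Under the uniform law on the unit ball,
$$\mathbb E(1-\|G\|_F^2)^2=\frac8{(d+2)(d+4)},\qquad \mathbb EG_{11}^2=\frac1{d+2}.$$
So in any unit direction $E$ we have $\int(\partial_E\rho)^2/\rho=2(d+4)\le4n^2$.

Put $h=1/(2\Lambda)$ and $R=\operatorname{pol}(I+hG)\in SO(n)$, where $\operatorname{pol}$ is the orthogonal polar factor. The law of $R$ is invariant under inversion and conjugation. The lazy Metropolis chain with proposal $O\mapsto OR$ is therefore reversible for $\mu$ and preserves invariant functions.

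The polar factor is the nearest orthogonal matrix, so $\|R-I\|_F\le2h$. Every proposal is thus accepted with probability at least $1/e$. The Dirichlet form of the chain is at least $\mathcal D(f)/(4e)$, where
$$\mathcal D(f)=\mathbb E_{O\sim\mu}\mathbb E_R\,(f(OR)-f(O))^2 .$$

For bounded invariant $f$, define $\bar f(Y)=\mathbb Ef(\operatorname{pol}(Y+hG))$ for $Y$ near $SO(n)$. This function is $C^1$. On $SO(n)$ it equals $\mathbb Ef(OR)$, so it is invariant and $\mathbb E_\mu(f-\bar f)^2\le\mathcal D(f)$. Also
$$\partial_E\bar f(O)=-h^{-1}\int\big(f(\operatorname{pol}(O+hG))-f(O)\big)\,\partial_E\rho(G)\,dG .$$
The matrices $OJ_{ij}$ are mutually orthogonal with squared Frobenius norm $2$. Cauchy–Schwarz therefore gives $\mathbb E_\mu|\nabla\bar f|^2\le32n^2\Lambda^2\mathcal D(f)$. Consequently
$$\operatorname{Var}_\mu f\le2\operatorname{Var}_\mu\bar f+2\mathcal D(f)\le65\,Cn^2\Lambda^2\mathcal D(f).$$
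The chain has spectral gap at least $(710\,Cn^2\Lambda^2)^{-1}$ on invariant functions.

Start from Haar measure. Its density relative to $\mu$ is invariant and at most $e^{2\sqrt n\Lambda}$. Hence $O\big(Cn^2\Lambda^2(\sqrt n\Lambda+\log(1/\varepsilon))\big)$ steps suffice. ∎

## 4. Removing the dependence on the parameter

### 4.1 Gaussian coordinates

**Case (B).** It suffices to sample the column span and then choose a uniform orthonormal basis of it. Passing to the orthogonal complement if necessary, assume $k\le n/2$. After diagonalizing and subtracting a multiple of $I$, assume $A=\operatorname{diag}(a)$ with $a$ nonincreasing and $a_k\ge0\ge a_{k+1}$. These steps change the normalizing constant by explicit factors.

Following [1], for $Z\in\mathbb R^{(n-k)\times k}$ with $\|Z\|<1$, put
$$\Psi(Z)=\operatorname{span}\begin{pmatrix}(I-Z^TZ)^{1/2}\\Z\end{pmatrix},\qquad c_{ij}=a_j-a_{k+i}.$$

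**Case (L).** After multiplying on both sides by rotations, assume $F=\operatorname{diag}(s)$ with $s_1\ge\dots\ge s_{n-1}\ge|s_n|$. For skew $Z$ with $\|Z\|<1$, with coordinates $Z_{ij}$ for $i<j$, put
$$\Psi(Z)=I-2Z^TZ+2Z(I-Z^TZ)^{1/2},\qquad c_{ij}=2(s_i+s_j).$$
On a plane where $Z$ has eigenvalues $\pm i\sin\theta$, the matrix $\Psi(Z)$ rotates by $2\theta$.

In both cases $\Psi$ is a bijection onto a set of full measure, and its inverse is computable by spectral decomposition. Direct substitution gives
$$H(\Psi(Z))=H(I)-q(Z),\qquad q(Z)=\sum_ec_eZ_e^2,\qquad c_e\ge0,\tag{1}$$
where $e$ ranges over the coordinates of $Z$. Let $m\le n^2$ be their number.

Write the singular values of $Z$ as $\sin\theta_1,\dots,\sin\theta_r$, with $\theta_l\in[0,\pi/2)$. In case (B), $r=k$. In case (L), $r=\lfloor n/2\rfloor$ and each double singular value is listed once. Define $w(Z)=\prod_l(\cos\theta_l)^{-1}$ for $\|Z\|<1$, and $w(Z)=0$ otherwise.

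By the Jacobian of the singular value decomposition, the measure $w(Z)\,dZ$ makes the singular vectors uniform and independent of $\theta$. It gives $\theta$ a density proportional to
$$j(\theta)=\prod_{l<l'}\big|\sin(\theta_l-\theta_{l'})\sin(\theta_l+\theta_{l'})\big|^{\alpha}\prod_l\sin^\gamma\theta_l .\tag{2}$$
Here $(\alpha,\gamma)=(1,n-2k)$ in case (B). In case (L), $(\alpha,\gamma)$ is $(2,0)$ for even $n$ and $(2,2)$ for odd $n$.

Formula (2) is also the classical density of the principal angles of a uniform subspace [17] in case (B), and Weyl's density for half the rotation angles [16] in case (L). Since $\Psi$ is equivariant, the invariant measure pulls back to a constant multiple of $w\,dZ$. Our target is therefore the probability measure $\nu$ with unnormalized density
$$p=we^{-q}.$$

The energy is monotone in each angle:
$$q(Z)=\sum_lg_l\sin^2\theta_l,\qquad g_l\ge0,\tag{3}$$
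where the $g_l$ depend only on the singular vectors. In case (B), $g_l$ is a weighted average of $a_1,\dots,a_k$ minus a weighted average of $a_{k+1},\dots,a_n$. In case (L), $g_l=2\operatorname{tr}(F\Pi_l)$ for a rank-two orthogonal projection $\Pi_l$, so $g_l\ge2(s_{n-1}+s_n)\ge0$.

### 4.2 Two estimates uniform in the parameter

Let $D_t$ multiply all angles by $t\in(0,1]$ while keeping the singular vectors. Let $p_t$ be the density of the pushforward of $p\,dZ$ under $D_t$. Set
$$\delta=\frac1{2m},\qquad Q=2m+2\log\frac1\varepsilon,\qquad \mathcal G=\{Z:\|Z\|^2\le1-\delta^2\},$$
and abbreviate $D=D_{1-\delta}$ and $p_*=p_{1-\delta}$.

**Lemma 8.** For every parameter, $p_*\le2p\,\mathbf 1_{\mathcal G}$. Moreover $\nu(\mathcal G)\ge1/2$ and $\nu(q>Q)\le\varepsilon$.

*Proof.* The product (2) has $\alpha r(r-1)+\gamma r=m-r$ sine factors, and $\sin(tx)\ge t\sin x$ on $[0,\pi]$. Hence $j(t\theta)\ge t^{m-r}j(\theta)$. If $Z$ has angles $\theta$ and $Y=D_tZ$, then
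$$p_t(Y)=\frac{j(\theta)}{t^rj(t\theta)}\,w(Y)e^{-q(Z)}\le t^{-m}e^{q(Y)-q(Z)}p(Y).\tag{4}$$

Take $t=1-\delta$. Then $t^{-m}\le2$, and $q(Y)\le q(Z)$ by (3). Also $\cos(t\theta_l)\ge\sin(\delta\pi/2)\ge\delta$, so $Y\in\mathcal G$. This proves the bound on $p_*$. Integrating it gives $\nu(\mathcal G)\ge1/2$.

Take $t=1/2$. Since $\sin^2(\theta/2)\le\frac12\sin^2\theta$ on $[0,\pi/2]$, we have $q(Y)\le q(Z)/2$. Multiplying (4) by $e^{q(Z)/2}$ and integrating gives $\mathbb E_\nu e^{q/2}\le2^m$. Markov's inequality finishes the proof. ∎

### 4.3 Contiguity with a bounded instance

Put $\Theta=9Q\delta^{-6}$, which is $\operatorname{poly}(n,\log(1/\varepsilon))$. Truncate the parameter as follows.

- **Case (B).** Set $a_i'=\operatorname{sign}(a_i)\min(|a_i|,\Theta)$.
- **Case (L).** Let $\sigma=\max(0,-s_n)$. Write $s_i=y_i+\sigma$ for $i<n$ and $s_n=y_n-\sigma$, so that all $y_i\ge0$. Obtain $s'$ by replacing $\sigma$ and each $y_i$ by its minimum with $\Theta$.

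The new parameter has the same normal form, and its entries are at most $2\Theta$ in absolute value. We mark its associated objects with primes. Each $c_e$ is a sum of the nonnegative quantities that were truncated. Therefore
$$\text{either }c'_e=c_e,\quad\text{or }c_e>c_e'\ge\Theta .$$

Let $T$ be the linear map that multiplies $Z_e$ by $\sqrt{c_e'/c_e}$, or by $1$ when $c_e'=c_e$. Then
$$q(TZ)=q'(Z),\qquad \|TZ-Z\|^2\le\sum_{e:\,c'_e\ne c_e}Z_e^2\le q'(Z)/\Theta .\tag{5}$$
Because (1) is exactly quadratic, the energies cancel in the ratio $p(TZ)/p'(Z)$. Only the factor $w$ remains.

**Lemma 9.** Suppose that $q'(Z)\le Q$ and that at least one of $Z$ and $TZ$ lies in $\mathcal G$. Then both have norm less than $1$, and $\frac12\le p(TZ)/p'(Z)\le2$.

*Proof.* By (5), $\|TZ-Z\|\le\delta^3/3$. Corresponding squared singular values therefore differ by at most $\delta^3$. For the matrix in $\mathcal G$, each singular value $x$ has $1-x^2\ge\delta^2$. Passing to the other matrix multiplies $1-x^2$ by a factor in $[1-\delta,1+\delta]$. Since $r\le m$, we have $(1-\delta)^r\ge1/2$ and $(1+\delta)^r\le2$. ∎

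For $\|Z\|<1$, define
$$\ell(Z)=\mathbf 1\{q'(Z)\le Q\}\,\frac{p_*(TZ)}{p'(Z)}.$$
By (4), $\ell$ is computable without any normalizing constant.

**Proposition 10.** We have $0\le\ell\le4$ and $\mathbb E_{\nu'}\ell\ge3/32$. If $Z$ has law proportional to $\ell\,\nu'$, then $D^{-1}TZ$ has law $\nu$ conditioned on an event $\mathcal E$ with $\nu(\mathcal E)\ge1-\varepsilon$. Finally,
$$\mathbb E_{\nu'}\ell=\nu(\mathcal E)\,\frac{\int p}{\det T\int p'} .\tag{6}$$

*Proof.* Suppose $q'(Z)\le Q$ and $p_*(TZ)>0$. Then $TZ\in\mathcal G$ by Lemma 8. Lemmas 8 and 9 give $\|Z\|<1$ and $p_*(TZ)\le2p(TZ)\le4p'(Z)$. So $\ell\le4$, and on the whole coordinate space
$$\ell(Z)p'(Z)=\mathbf 1\{q(TZ)\le Q\}\,p_*(TZ).$$
Changing variables proves (6) and the claim about the law, with $\mathcal E=\{q\circ D\le Q\}$. This event contains $\{q\le Q\}$, so $\nu(\mathcal E)\ge1-\varepsilon$.

Apply Lemma 8 to the truncated instance. The set $\mathcal G\cap\{q'\le Q\}$ has $\nu'$-measure at least $1/4$, and on it $p(TZ)\ge p'(Z)/2$. Hence $\int p/\det T\ge\frac18\int p'$, and (6) gives $\mathbb E_{\nu'}\ell\ge3/32$. ∎

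### 4.4 Proof of Theorem 1

(a) The truncated energy $H'$ is $O(\sqrt n\,\Theta)$-Lipschitz. By Theorem 3 and Lemma 7, we can sample $\nu'$ at polynomial cost.

Draw $Z\sim\nu'$ and accept it with probability $\ell(Z)/4$. On acceptance, output $\Psi(D^{-1}TZ)$. By Proposition 10, $N=O(\log(1/\varepsilon))$ trials all fail with probability at most $\varepsilon$. Draw each trial with error at most $\varepsilon/N$. The total error is at most $3\varepsilon$, and we rescale $\varepsilon$.

(b) Let $\mathcal Z=\int e^H\,dO$, and define $\mathcal Z'$ likewise. By (1) and (6),
$$\mathcal Z=\nu(\mathcal E)^{-1}\,e^{H(I)-H'(I)}\,\det T\cdot\mathbb E_{\nu'}\ell\cdot\mathcal Z' .$$
The first factor lies in $[1,1+2\varepsilon]$, and the next two are explicit. Since $\ell\in[0,4]$ and its mean is at least $3/32$, an empirical mean estimates it to relative error $\varepsilon$.

For the last factor, use standard annealing. Take $N=\lceil2n\Theta\rceil\ge\sup|H'|$ and $\mu_i\propto e^{iH'/N}dO$. Then
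$$\mathcal Z'=\prod_{i=0}^{N-1}\mathbb E_{\mu_i}e^{H'/N}.$$
Each integrand lies in $[1/e,e]$, and each $\mu_i$ can be sampled by Lemma 7. By Hoeffding's inequality, $O(N^2\varepsilon^{-2}\log(N/\eta))$ samples per factor give relative error $\varepsilon/N$ in all factors, with failure probability $O(\eta)$. Choose the sampling errors to sum to at most $\eta$, and rescale $\varepsilon$ and $\eta$. ∎

## 5. Proof of Theorem 2

Rescale $X$ by $(2\beta)^{1/4}$, and put $A=\sqrt{2\beta}\,(Y+Y^T)/2$. The target becomes $\chi\propto e^{-U}$, where
$$U(X)=\tfrac12\operatorname{tr}S^2-\operatorname{tr}(X^TAX),\qquad S=X^TX .$$

**Tail bound.** Let $s=\operatorname{tr}S$ and
$$s_0=2k(\|A\|+2)+nk\log(nk)+\log(1/\varepsilon).$$
For $s>s_0$ we have $U\ge s^2/(2k)-\|A\|s\ge2s$. Thus $\int_{s>s_0}e^{-U}\le e^{-s_0}\pi^{nk/2}$.

The set $\{s\le1\}$ contains a cube of side $2/\sqrt{nk}$, and $U\le\frac12+\|A\|$ on it. Therefore
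$$\chi(s>s_0)\le e^{-s_0+1/2+\|A\|}\,(\pi nk/4)^{nk/2}\le\varepsilon .$$

**A Bingham proposal.** Put $\tau=\lceil s_0^3\rceil$ and $N=2\tau^2+k+1$. The top $n\times k$ block $W$ of a uniform element of $V_{n+N,k}$ has density proportional to $\det(I-W^TW)^{(N-k-1)/2}$ on $\{\|W\|<1\}$; see [16, Theorem 2.11].

Draw $V$ from the Bingham law on $V_{n+N,k}$ with parameter $\operatorname{diag}(\tau A+\tau^2I_n,\,0_N)$. Let $X=\sqrt\tau\,W$, where $W$ is its top block. On $\{\|S\|<\tau\}$, the density of $X$ is proportional to
$$\det(I-S/\tau)^{\tau^2}e^{\tau\operatorname{tr}S+\operatorname{tr}(X^TAX)}=e^{-U(X)-\zeta(X)},\qquad \zeta=\sum_{l\ge3}\frac{\operatorname{tr}S^l}{l\,\tau^{l-2}}\ge0 .$$
It vanishes elsewhere. If $s\le s_0$, then $\zeta\le2s_0^3/(3\tau)\le1$.

Accept $X$ with probability $e^{\zeta-1}\mathbf 1\{s\le s_0\}$. An accepted sample has law $\chi(\cdot\mid s\le s_0)$. Since $\zeta\ge0$, the acceptance probability is at least $(1-\varepsilon)/e$. So $O(\log(1/\varepsilon))$ calls to Theorem 1(a) in dimension $n+N$ suffice. ∎

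## 6. Proof of Theorem 4

First allow any $b_1>\dots>b_n$, and put $h_i=\sum_{l\ne i}(b_i-b_l)^{-1}$. The adjoint of $\partial_e$ in $L^2(\mu)$ is $\partial_e^*=-\partial_e-\partial_eH$. Consider the elliptic operator
$$\mathcal A=\sum_{i<j}(b_i-b_j)^{-2}\,\partial_{ij}^*\partial_{ij},$$
which preserves invariant functions. We expand $\mathbb E(\mathcal Af)^2$ over pairs and triples of indices, as in Caputo's analysis of the Kac walk [20].

Let $f$ be smooth and invariant, and put $g_e=\partial_ef$. Integration by parts gives
$$T_{ee'}:=\mathbb E[\partial_e^*g_e\,\partial_{e'}^*g_{e'}]=\mathbb E\big[\partial_{e'}g_e\,\partial_eg_{e'}-g_e[\partial_e,\partial_{e'}]g_{e'}-(\partial_e\partial_{e'}H)\,g_eg_{e'}\big].\tag{7}$$

**Equal pairs.** On each circle $Oe^{\theta J_e}$, the conditional law is a case (B) law with $n=2$, and $f$ has period $\pi$. Theorem 3 gives $T_{ee}\ge4\,\mathbb Eg_e^2$.

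**Disjoint pairs.** Here $\partial_e$ and $\partial_{e'}$ commute and $\partial_e\partial_{e'}H=0$. So $T_{ee'}=\mathbb E(\partial_e\partial_{e'}f)^2\ge0$.

**Triples.** For distinct $i,j,l$, write
$$(\partial_1,\partial_2,\partial_3)=(\partial_{jl},\partial_{li},\partial_{ij}),\qquad(d_1,d_2,d_3)=(b_j-b_l,\;b_l-b_i,\;b_i-b_j).$$
Then $d_1+d_2+d_3=0$. From $\partial_{ij}u_i=u_j$ and $\partial_{ij}u_j=-u_i$ we obtain, cyclically,
$$[\partial_1,\partial_2]=\partial_3,\qquad \partial_1\partial_2H=-(d_2/d_3)\,\partial_3H .$$
Insert these in (7), and use $\mathbb E[(\partial_3H)g_1g_2]=-\mathbb E\,\partial_3(g_1g_2)$. This eliminates $A$ from the integrand:
$$d_3^2T_{12}=\mathbb E\big[d_3^2\,\partial_2g_1\,\partial_1g_2+d_1d_3\,g_1\partial_3g_2-d_2d_3\,g_2\partial_3g_1\big].$$
Sum cyclically. Put $y=\partial_2g_3$ and $z=\partial_3g_2$, so that $y-z=g_1$. The terms containing $y$ or $z$ total
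$$d_1^2yz+d_1(y-z)(d_3z-d_2y)=(d_2y+d_3z)^2+d_2d_3\,g_1^2 .$$
The other terms are the two cyclic shifts of this expression. The triple therefore contributes at least $2\sum_{\rm cyc}\mathbb Eg_1^2/(d_1^2d_2d_3)$ to $\mathbb E(\mathcal Af)^2$.

Adding all contributions,
$$\mathbb E(\mathcal Af)^2\ge\sum_{i<j}\frac{\mathbb Eg_{ij}^2}{(b_i-b_j)^2}\left[\frac4{(b_i-b_j)^2}-\sum_{l\ne i,j}\frac2{(b_i-b_l)(b_j-b_l)}\right].$$
The bracket equals $2(h_i-h_j)/(b_i-b_j)$.

For $b_i=-i$ we have $h_i-h_{i+1}=\frac1i+\frac1{n-i}\ge\frac4n$, so every bracket is at least $8/n$. Thus $\mathbb E(\mathcal Af)^2\ge\frac8n\mathbb E[f\mathcal Af]$, and $\mathcal A$ has spectral gap at least $8/n$ on invariant functions. Since $|b_i-b_j|\ge1$, we have $\mathbb E[f\mathcal Af]\le\mathbb E|\nabla f|^2$. This proves the Poincaré inequality, and Lemma 7 gives the sampler. ∎

## References

1. Y. Yun, R. Dudeja. High-dimensional asymptotics of differentially private PCA. arXiv:2511.07270.
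2. Y. Chikuse. *Statistics on Special Manifolds*. Springer, 2003.
3. J. Leake, C. McSwiggen, N. Vishnoi. Sampling matrices from Harish-Chandra–Itzykson–Zuber densities with applications to quantum inference and differential privacy. STOC 2021.
4. R. Ge, H. Lee, J. Lu, A. Risteski. Efficient sampling from the Bingham distribution. ALT 2021.
5. M. Kapralov, K. Talwar. On differentially private low rank approximation. SODA 2013.
6. J. Kent, A. Ganeiber, K. Mardia. A new unified approach for the simulation of a wide class of directional distributions. *J. Comput. Graph. Statist.*, 2018.
7. S. Power. A complexity bound for the Kent–Ganeiber–Mardia sampler for the Bingham distribution. arXiv:2608.20475.
8. P. Hoff. Simulation of the matrix Bingham–von Mises–Fisher distribution. *J. Comput. Graph. Statist.*, 2009.
9. P. Koev, A. Edelman. The efficient evaluation of the hypergeometric function of a matrix argument. *Math. Comp.*, 2006.
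10. A. Kume, S. Preston, A. Wood. Saddlepoint approximations for the normalizing constant of Fisher–Bingham distributions on products of spheres and Stiefel manifolds. *Biometrika*, 2013.
11. A. Moitra, A. Risteski. Fast convergence for Langevin diffusion with manifold structure. arXiv:2002.05576.
12. Á. Capel et al. Rapid mixing for Gibbs measures in Riemannian manifolds. arXiv:2606.13453.
13. R. Gheissari, C. Grant, T. Yu. Mixing times of Langevin dynamics for spiked matrix models. arXiv:2604.20008.
14. Z. Zhang, B. Qian, Y. Ma. Uniform logarithmic Sobolev inequality for Boltzmann measures with exterior magnetic field over spheres. *Acta Appl. Math.*, 2011.
15. S. Mukherjee, Y. Xu. Statistics of the two star ERGM. *Bernoulli*, 2023.
16. E. Meckes. *The Random Matrix Theory of the Classical Compact Groups*. Cambridge, 2019.
17. A. T. James. Normal multivariate analysis and the orthogonal group. *Ann. Math. Statist.*, 1954.
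18. U. Helmke, J. Moore. *Optimization and Dynamical Systems*. Springer, 1994.
19. J. Douglas. Solution of the problem of Plateau. *Trans. Amer. Math. Soc.*, 1931.
20. P. Caputo. On the spectral gap of the Kac walk and other binary collision processes. *ALEA*, 2008.
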